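\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\title{Existence of Quantum Solitons in the Electroweak Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A numerical search for fermionic quantum solitons in the $SU(2)$ electroweak
theory, with the renormalized Dirac sea included, found none. We study the same
energy functional analytically. An upper bound on the energy of the sea gives an
explicit configuration of fermion number one that is lighter than the fermion at
the parameters of that search. With the gauge field switched off and the Landau
ghost removed, a lower bound shows that the energy at odd fermion number attains
its minimum, without any symmetry assumption. At weak coupling, with a momentum
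cutoff, we prove that a soliton exists as a local minimum with respect to all
gauge and Higgs fields, and we find the sharp bound on the Higgs mass for it to
be lighter than the fermion.
\end{abstract}

\section{Introduction}

A heavy fermion lowers its energy by sitting where the Higgs field is distorted.
The distortion costs classical energy, and it polarizes the Dirac sea. A local
minimum of the total energy at nonzero fermion number is a \emph{quantum
soliton}. Khemani~\cite{K}, reporting work with Farhi, Graham, Jaffe and
Weigel~\cite{FGJKW}, searched for one among spherical perturbations of twisted
Higgs fields and of the sphaleron. At Yukawa coupling $f=10$ and Higgs mass
$m_H=v/\sqrt2$, the sea removed the binding of every would-be soliton they tried.

Other numerical studies are more encouraging. Twisted configurations of the
ungauged model are bound at large $f$, but that binding was traced to the Landau
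pole~\cite{FGJW}. Bagger and Naculich~\cite{BN} found weakly bound scalar bags in
a large-$N$ Yukawa model (see also Sec.~4.4 of Ref.~\cite{FGJW}), and the binding
mechanism we use is theirs. Bags of twelve fermions~\cite{Kuchiev} and infinite
charged strings~\cite{WQG} become bound at fermion masses of about $300$~GeV or
more. All these calculations assume a symmetry, and none proves that a minimum
exists. On the mathematical side, Lampart and Lewin~\cite{LL} analyzed the sea in
a slowly varying scalar field, and Sok~\cite{Sok} proved self-binding of an
electron in mean-field QED at weak coupling.

In Sec.~\ref{energy} we bound the renormalized energy of the sea from above and
below, at arbitrary coupling. In Sec.~\ref{solitons} we draw four conclusions.
\begin{enumerate}
\item At the parameters of Ref.~\cite{K}, and inside its ansatz, there is a
configuration with $E^{(1)}<0.9953\,m_f$ (Theorem~\ref{T1}).
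\item At these parameters and $W=0$, with the ghost removed, the energy at odd
fermion number has a minimizer among all Higgs fields inside the chiral circle
(Theorem~\ref{T2}).
\item At weak coupling the gauge theory has a soliton of fermion number one,
lighter than the fermion when $m_H/(f^2m_f)$ is below a sharp constant
(Theorem~\ref{T3}).
\item In the model of Ref.~\cite{WQG}, bound states of finite energy exist for
$m_f\ge264$~GeV, below the threshold found there for strings (Theorem~\ref{T4}).
\end{enumerate}

\section{The Energy of a Configuration}\label{energy}

\subsection{The Theory}

As in Refs.~\cite{K,FGJKW}, hypercharge is omitted, $W_0=0$, there is one
degenerate fermion doublet, and only the fermion loop is kept. We use units in
which $m_f=fv=1$ and write
\[
\Phi=v(s+i\vec\tau\cdot\vec\pi),\quad \phi=(s,\vec\pi),\quad
w=1-|\phi|^2,\quad A=gW,\quad \mu=m_H/m_f .
\]
The vacuum is $\phi_0=(1,\vec0)$, and we assume $0<\mu\le1$ throughout. With $F$
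the field strength of $A$, the classical energy and the Dirac Hamiltonian are
\begin{align}
E_{\rm cl}&=\int d^3x\Big[\frac{F^a_{ij}F^a_{ij}}{4g^2}
 +\frac1{f^2}\Big(|D\phi|^2+\frac{\mu^2}4w^2\Big)\Big],\\
H&=\vec\alpha\cdot(\vec p-\vec AP_L)+\beta M,\qquad
M=s+i\gamma_5\vec\tau\cdot\vec\pi .
\end{align}
Put $H_0=\vec\alpha\cdot\vec p+\beta$ and $U=H-H_0$. If $H$ is invertible, the
sea carries fermion number $Q$, the net number of levels of $H_0+tU$ that cross
zero downward for $0\le t\le1$. The energy at fermion number $N$ is
\begin{equation}
E^{(N)}=E_{\rm eff}+E^{(N)}_{\rm occ},\qquad E_{\rm eff}=E_{\rm cl}+E_{\rm vac}.
\end{equation}
When $Q=0$, $E^{(1)}_{\rm occ}$ is the bottom $\epsilon_1$ of the positive
spectrum. The vacuum energy $E_{\rm vac}$ is renormalized as in
Ref.~\cite{FGJKW}: there is no tadpole, the Higgs pole is at $m_H$, and the Higgs
and gauge poles have unit residue.

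\subsection{The Vacuum Energy}

Until Sec.~\ref{gauge} we take $W=0$. Then
\begin{equation}
H^2=p^2+1+V,\qquad V=-w+K,\qquad K=-i\alpha_j\beta\,\partial_jM .
\end{equation}
The matrix $K$ anticommutes with $\gamma_5$, and
$\tr K(x)K(x')=8\,\partial_j\phi(x)\cdot\partial_j\phi(x')$. Let
$G=(p^2+1+\omega^2)^{-1}$ and $X=G^{1/2}VG^{1/2}$. The sum over zero-point
energies is
\[
-\tfrac12\Tr(|H|-|H_0|)=-\int\frac{d\omega}{4\pi}\Tr\ln(1+X).
\]
Only the first two orders in $X$ diverge. Their divergences are multiples of
$\int w$, $\int w^2$ and $\int|\nabla\phi|^2$, which are the available
counterterms. Evaluating the second-order bubble gives
\begin{align}
E_{\rm vac}&=E_{\ge3}-c\int_p\ell(p^2)\big(|\hat w|^2+p^2|\hat\phi|^2\big)
 +c\int d^3x\Big(\zeta_1|\nabla\phi|^2+\frac{\zeta_0}4w^2\Big),\label{evac}\\
E_{\ge3}&=-\int\frac{d\omega}{4\pi}\Tr\Big[\ln(1+X)-X+\tfrac12X^2\Big].
\end{align}
Here $\int_p=\int d^3p/(2\pi)^3$, $\hat\phi$ is the transform of $\phi-\phi_0$, and
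\[
c=\frac1{8\pi^2},\qquad \ell(z)=\int_0^1\ln(1+yz)\,dx\le\frac z6,\qquad y=x(1-x).
\]

To fix the finite constants, put $s=1-\delta$ and $\vec\pi=0$. The part of
(\ref{evac}) quadratic in $\delta$ has kernel $c[\zeta_1p^2+\zeta_0-\Pi(p^2)]$,
where $\Pi(z)=(4+z)\ell(z)$. The kernel must have a double zero at $p^2=-\mu^2$,
so
\[
\zeta_1=\Pi'(-\mu^2),\qquad \zeta_0=\Pi(-\mu^2)+\mu^2\Pi'(-\mu^2).
\]
Comparing Taylor coefficients gives
$\Pi'(z)=\frac23+6\int_0^1y\ln(1+yz)\,dx$, in agreement with the constant in
Eq.~(18) of Ref.~\cite{FGJKW}. Thus $0<\Pi''<\frac12$ on $[-1,0]$, and
\begin{equation}\label{zeta}
\tfrac23-\tfrac12\mu^2\le\zeta_1\le\tfrac23,\qquad -\tfrac14\mu^4\le\zeta_0\le0 .
\end{equation}

\subsection{An Upper Bound}

The first bound applies the Golden--Thompson--Symanzik inequality~\cite{GTS} to
the heat kernel of $H^2$. (Operator inequalities have been used for the
determinant of QED by Fry~\cite{Fry}.) It survives renormalization because both
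sides have the same ultraviolet divergences. Define, for $|x|\le1$,
\[
\mathcal F(x)=\sum_{k\ge3}\frac{2x^k}{k(k-1)(k-2)}
=-(1-x)^2\ln(1-x)-x+\tfrac32x^2 .
\]

\begin{proposition}\label{P1}
Let $\vec\pi=0$, let $1-s$ be a Schwartz function, and put $q=|\nabla s|$. If
$w\ge0$ and $w+q\le1$, then
\begin{align}
E_{\rm vac}&\le c\int d^3x\Big[\tfrac12\mathcal F(w+q)+\tfrac12\mathcal F(w-q)
 +\tfrac23q^2\Big]\label{up1}\\
&\le c\int d^3x\Big[\tfrac13w^3+\tfrac16w^4
 +q^2\big(\tfrac23+w+w^2+\tfrac16q^2\big)\Big].\label{up2}
\end{align}
\end{proposition}

\begin{proof}
Write the logarithm as a proper-time integral and integrate over $\omega$. The
first two terms of (\ref{evac}) become
\begin{equation}\label{heat}
\int_0^\infty\!\frac{dt\,e^{-t}}{4\sqrt\pi\,t^{3/2}}
\Big[\Tr\big(e^{-t(p^2+V)}-e^{-tp^2}\big)
-\int\!\frac{d^3x}{(4\pi t)^{3/2}}\tr\big(-tV+\tfrac12t^2V^2\big)\Big].
\end{equation}
Indeed, the first order in $V$ cancels, and the remainder after second order is
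$E_{\ge3}$. The second order is
\[
c\int_p\big(|\hat w|^2+p^2|\hat\phi|^2\big)\int_0^1dx\int_0^\infty
\frac{dt}t\,e^{-t}\big(e^{-typ^2}-1\big),
\]
which is the term containing $\ell$.

By the Feynman--Kac formula, the trace in (\ref{heat}) is $(4\pi t)^{-3/2}$ times
the average, over Brownian loops $B(\tau)$ starting at the origin, of
\[
\int d^3x\Big[\tr\mathcal T e^{-\int_0^tV(x+B(\tau))d\tau}-8\Big].
\]
For Hermitian matrices $V_k$, H\"older's inequality for traces and the inequality
of the arithmetic and geometric means give
\[
\Big|\tr\prod_{k=1}^ne^{-tV_k/n}\Big|\le\prod_{k=1}^n\big(\tr e^{-tV_k}\big)^{1/n}
\le\frac1n\sum_{k=1}^n\tr e^{-tV_k}.
\]
Let $n\to\infty$ and integrate over $x$. The loop drops out by translation
invariance, so the trace is at most $(4\pi t)^{-3/2}\int d^3x\,\tr(e^{-tV}-1)$.

The eigenvalues of $-V$ are $w\pm q$, each four times. Termwise integration gives
\[
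\int_0^\infty dt\,t^{-3}e^{-t}\big(e^{tx}-1-tx-\tfrac12t^2x^2\big)
=\tfrac12\mathcal F(x).
\]
Hence (\ref{heat}) is at most $\frac c2\int\sum_\pm\mathcal F(w\pm q)$, and
(\ref{zeta}) gives (\ref{up1}). The coefficients of $\mathcal F$ with $k\ge4$ sum
to $\frac16$. So $\mathcal F(x)\le\frac13x^3+\frac16x^4$, which gives (\ref{up2}).
\end{proof}

\subsection{A Lower Bound}

The one-loop energy is unbounded below for two known reasons. Its potential runs
away at large $|\phi|$, which is why Ref.~\cite{FGJKW} restricts $\phi$ to lie
inside the chiral circle. It also has a Landau ghost, due to the term
$-c\ell(p^2)p^2|\hat\phi|^2$. We show that these are the only reasons.

Let $\mathcal K$ be the set of fields with $|\phi|\le1$, $\phi-\phi_0\in L^6$ and
$\nabla\phi,w\in L^2$. We remove the ghost by freezing the logarithm above a
scale $\Lambda$, that is, by adding
\begin{equation}
L_\Lambda=c\int_p\big[\ell(p^2)-\ell(\Lambda^2)\big]_+\,p^2|\hat\phi|^2\ \ge0 .
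\end{equation}
A different subtraction with the same purpose is used in Refs.~\cite{HBB,FGJW}.
We require
\begin{equation}\label{cond}
\tfrac16\Lambda^2+\tfrac12\mu^2<8\pi^2/f^2 .
\end{equation}
At the parameters of Ref.~\cite{K} this allows $\Lambda=2m_f$.

\begin{proposition}\label{P2}
Assume (\ref{cond}). There is $\kappa_0>0$ such that, on $\mathcal K$,
\[
E_{\rm eff}+L_\Lambda\ge\kappa_0\int d^3x\,\big(|\nabla\phi|^2+w^2\big).
\]
The left side is lower semicontinuous along sequences that converge almost
everywhere and keep the right side bounded.
\end{proposition}

\begin{proof}
Put $\ell_\Lambda=\min\{\ell(p^2),\ell(\Lambda^2)\}$. Since
$|\nabla w|^2=4|\phi\cdot\nabla\phi|^2$, we can rearrange the energy as
\begin{align}
E_{\rm eff}+L_\Lambda={}&\int_p\big[f^{-2}-c\ell_\Lambda-c(\tfrac23-\zeta_1)\big]
 p^2|\hat\phi|^2+\tfrac14\big(\mu^2f^{-2}+c\zeta_0\big)\int w^2\notag\\
&+c\int_p\big(\tfrac16p^2-\ell\big)|\hat w|^2
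 +\tfrac23c\int\big(|\nabla\phi|^2-|\phi\cdot\nabla\phi|^2\big)+E_{\ge3}.
\label{five}
\end{align}
By (\ref{zeta}) and (\ref{cond}), the first two terms give the stated bound. The
third is nonnegative, and so is the fourth because $|\phi|\le1$.

For the last term write $X=-Y+Z$, with $Y=G^{1/2}wG^{1/2}\ge0$ and
$Z=G^{1/2}KG^{1/2}$. Both are Hilbert--Schmidt, and
$1+X=G^{1/2}(H^2+\omega^2)G^{1/2}>0$ for $\omega\ne0$. Conjugation by $\gamma_5$
shows that traces odd in $Z$ vanish. Therefore
\begin{equation}\label{three}
E_{\ge3}=\int\frac{d\omega}{4\pi}
\Big[\Tr h(X)+\tfrac13\Tr Y^3+\Tr\big(ZYZ\big)\Big],
\end{equation}
where $h(x)=-\ln(1+x)+x-\frac12x^2+\frac13x^3$. Since $h(0)=0$,
$h'=x^3/(1+x)$ and $h''=x^2(3+2x)/(1+x)^2$, the function $h$ is nonnegative and
convex for $x>-1$. Every term of (\ref{three}) is thus nonnegative. In
particular, (\ref{five}) defines the energy on all of $\mathcal K$, with values
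in $[0,\infty]$.

Along a sequence as in the statement, $\nabla\phi_n$, $w_n$ and $\nabla w_n$
converge weakly in $L^2$. The first three terms of (\ref{five}) are nonnegative
quadratic forms in these quantities, so they are lower semicontinuous. The fourth
is a multiple of the squared norm of $(1-\phi_n\phi_n^T)^{1/2}\nabla\phi_n$,
which also converges weakly.

At fixed $\omega$, $X_n$ and $Z_n$ converge weakly and $Y_n$ converges strongly.
By Jensen's inequality, $\Tr h(X)$ is the supremum of
$\sum_kh(\langle e_k,Xe_k\rangle)$ over finite orthonormal sets. It is therefore
lower semicontinuous, and so is $\Tr Y^3$. Finally, $\Tr ZYZ$ is the squared
Hilbert--Schmidt norm of $Y^{1/2}Z$, and $Y_n^{1/2}Z_n$ converges weakly. Fatou's
lemma in $\omega$ completes the proof.
\end{proof}

\section{Quantum Solitons}\label{solitons}

\subsection{The Idea}

A shallow dip in $|\Phi|$, of depth $b$ and radius $a$, lowers a fermion level by
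an amount of order $b$. Confinement raises the level by order $a^{-2}$. By
(\ref{up2}), the sea costs at most of order $b^3a^3+b^2a$. If $b$ is a large
enough multiple of $a^{-2}$, the net gain is of order $a^{-2}$ while the sea
costs only $a^{-3}$. The candidates are therefore wide, shallow and untwisted.

\subsection{Within the Spherical Ansatz}

For $\vec\pi=0$, the matrix $\beta\gamma_5$ anticommutes with $H$, so the
spectrum is symmetric. If $s>0$ and $w+q\le1$, then $H^2\ge p^2$ along the
straight path from the vacuum, so $Q=0$. Taking the expectation of $H^2$ in a
normalized function $\psi$ times a constant spinor with $\beta=1$ gives
\begin{equation}\label{level}
\epsilon_1^2\le1+\int d^3x\,\big(|\nabla\psi|^2-w\psi^2\big).
\end{equation}

\begin{theorem}\label{T1}
Let $m_H\le v/\sqrt2$, $W=0$ and $\Phi=v\,(1-\frac1{10}e^{-r^2/128})^{1/2}$. For
all $g$ and $\Lambda$,
\begin{equation}\label{main}
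E^{(1)}\le E^{(1)}+L_\Lambda\le0.9930+\frac{0.186}{f^2}+\frac{3.57}{f^4}.
\end{equation}
This is below $1$ for all $f\ge6.5$, and below $0.9953$ at $f=10$. Moreover, for
every $f>0$, some scalar configuration has $E^{(1)}+L_\Lambda<1$ for all
sufficiently small $\mu$.
\end{theorem}

\begin{proof}
Take $w=be^{-r^2/2a^2}$ and $\psi\propto e^{-r^2/2a^2}$. Then
\begin{gather*}
\epsilon_1^2\le1+\frac3{2a^2}-\Big(\frac23\Big)^{3/2}b,\qquad
\int w^k=b^k\Big(\frac{2\pi}k\Big)^{3/2}a^3,\\
\int q^2\le\frac{\int|\nabla w|^2}{4(1-b)}=\frac{3\pi^{3/2}b^2a}{8(1-b)},\qquad
\int(\nabla^2w)^2=\frac{15\pi^{3/2}b^2}{4a}.
\end{gather*}
For $b=\frac1{10}$ and $a=8$ we have $q<0.004$ and
\begin{gather*}
\epsilon_1<0.984381,\qquad \int q^2<0.18562,\\
\int w^2<28.51,\qquad\int w^3<1.5519,\qquad\int w^4<0.1008 .
\end{gather*}
Proposition~\ref{P1} gives
\[
E_{\rm vac}<c\,(0.5173+0.0168+0.777\times0.18562)<0.008592 .
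\]
Since $\mu^2\le1/(2f^2)$, the classical energy is at most
$0.18562/f^2+3.564/f^4$. From $\nabla^2s=-(\frac12\nabla^2w+q^2)/s$ we get
$\|\nabla^2s\|_2<0.088$, so
$L_\Lambda\le\frac c6\|\nabla^2s\|_2^2<2\times10^{-5}$. The sum of these bounds
is (\ref{main}).

For the last statement put $b=4/a^2$. The same formulas give
\[
E^{(1)}+L_\Lambda\le1-0.33\,a^{-2}+O(a^{-3})+O(\mu^2/a)
\]
at fixed $f$. Choose $a$ large and then $\mu$ small.
\end{proof}

This configuration lies in the spherical ansatz and inside the chiral circle. Its
binding is not a Landau pole effect, because the bound (\ref{up2}) contains no
negative term and (\ref{main}) holds with the ghost removed.

\subsection{Beyond the Spherical Ansatz}

An energy below $m_f$ does not by itself give a minimum, since a minimizing
sequence may spread out or break apart. The following lemma stops a bound state
from being lost in the limit.

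\begin{lemma}\label{L1}
Let $U_n$ be Hermitian potentials, bounded in $L^6\cap L^\infty$, with
$\nabla U_n$ bounded in $L^2$. Suppose $H_0+U_n$ has an eigenvalue
$\epsilon_n\to\epsilon\in(-1,1)$. After translations, a subsequence of $U_n$
converges almost everywhere to a potential $U$ for which $\epsilon$ is an
eigenvalue of $H_0+U$.
\end{lemma}

\begin{proof}
The normalized eigenfunctions $\chi_n$ are bounded in $H^1$, and
\[
1-|\epsilon_n|\le\|(H_0-\epsilon_n)\chi_n\|_2=\|U_n\chi_n\|_2
\le\|U_n\|_6\|\chi_n\|_3 .
\]
A sequence bounded in $H^1(\mathbb R^3)$ that does not tend to zero in $L^3$ has,
after translations, a subsequence with a nonzero weak limit~\cite{Lions}. By
Rellich's theorem we may also assume that $U_n$ converges in $L^2_{\rm loc}$ and
almost everywhere. The eigenvalue equation then passes to the limit.
\end{proof}

We minimize over all states of odd fermion number, which is the property relevant
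to Witten's anomaly~\cite{Witten}. Let $d\le1$ be the distance from zero to the
spectrum of $H$. The least occupation energy that makes the fermion number odd is
$e=d$ if $H$ is invertible with $Q$ even, and $e=0$ otherwise. Put
$E^{\rm odd}=E_{\rm eff}+L_\Lambda+e$.

\begin{theorem}\label{T2}
Let $W=0$ and assume (\ref{cond}). If $I=\inf_{\mathcal K}E^{\rm odd}<1$, the
infimum is attained. This applies to all the cases with binding in
Theorem~\ref{T1}. In particular, at $f=10$, $m_H=v/\sqrt2$ and $\Lambda\le2m_f$,
there is a soliton of odd fermion number with mass below $0.9953\,m_f$.
\end{theorem}

\begin{proof}
Take a minimizing sequence $\phi_n$. By Proposition~\ref{P2} and Sobolev's
inequality, any sequence of translates has a subsequence that converges almost
everywhere to a field in $\mathcal K$. The functional $E_{\rm eff}+L_\Lambda$
does not increase in such a limit. It suffices to find a limit with
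$e\le\lim e_n$. Passing to a subsequence, we may assume $d_n\to d_*$ and that one
of two cases holds.

\emph{Case 1: $e_n\to d_*$.} Then $d_*\le I<1$, so $d_n$ or $-d_n$ is an
eigenvalue for large $n$. Lemma~\ref{L1} provides a limit with $e\le d\le d_*$.

\emph{Case 2: $Q_n$ is odd and $d_*>0$.} Let $[U]$ be the supremum of
$\|U\|_{L^3}$ over the cubes of a unit lattice. Sobolev's inequality in each cube
gives $\|UH_0^{-1}\|\le C[U]$. Since $|U_n|\le2$, we also have
$\|H_0H_n^{-1}\|\le1+2/d_n$. Fix $\vartheta>0$ with $C\vartheta(1+2/d_*)<1$.

The $L^6$ bound limits, uniformly in $n$, the number of cubes on which
$\|U_n\|_{L^3}>\vartheta$. Along a subsequence, these cubes stay within a bounded
distance of points $x_n^1,\dots,x_n^J$ whose separations diverge, and
$\phi_n(\cdot+x_n^j)\to\phi^j$. Let $U^j$ be the potential of $\phi^j$, and put
\[
U_n^j=U^j(\cdot-x_n^j),\qquad R_n=U_n-\sum_jU_n^j .
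\]
On cubes at bounded distance from some $x_n^j$, $R_n$ tends to zero in $L^3$. On
cubes that recede from all of them, its norm is at most $\vartheta+o(1)$. So
$\limsup[R_n]\le\vartheta$. For large $n$, $H_n-tR_n$ is therefore invertible for
$0\le t\le1$, and $Q_n$ equals the charge of $H_0+\sum_jU_n^j$.

If some $H_0+U^j$ has a zero mode, then $\phi^j$ has $e=0$ and we are done.
Suppose none has. For $i\ne j$, the operator
$|U_n^i|^{1/2}(H_0-z)^{-1}|U_n^j|^{1/2}$ tends to zero in norm, locally uniformly
for $z$ outside the spectrum of $H_0$. To see this, approximate the $U^j$ in
$L^6$ by compactly supported potentials and use the exponential decay of the free
resolvent. By the Birman--Schwinger principle, the levels of $H_0+t\sum_jU_n^j$
in the gap then approach those of $\bigoplus_j(H_0+tU^j)$, with multiplicities
and uniformly in $t\in[0,1]$. The crossings add, so $Q_n=\sum_jQ^j$ for large
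$n$. Some $Q^j$ is odd, and that $\phi^j$ has $e=0$.
\end{proof}

\subsection{Including the Gauge Fields}\label{gauge}

We now let the gauge field vary and drop the restriction $|\phi|\le1$, at the
price of weak coupling. Fix $\eta>0$, $0<\kappa<2$ and $\Lambda>0$, and set
\[
\mu=\eta f^2,\qquad g=\kappa f .
\]
In unitary gauge, a configuration near the vacuum is $u=(\delta,A)$ with
$\Phi=v(1-\delta)$. We exclude the ghost by admitting all square-integrable $u$
whose momenta satisfy $|p|\le\Lambda$. No term is added to the energy. As a norm
we use the quadratic part of $E_{\rm cl}$,
\[
\|u\|^2=\int d^3x\Big[\frac{|\nabla\delta|^2+\mu^2\delta^2+\frac14|A|^2}{f^2}
+\frac{|\nabla\times A|^2}{2g^2}\Big].
\]

The answer involves a screened form of Choquard's problem~\cite{Lieb}. Define
\begin{gather*}
D_\eta[\psi]=\big\langle|\psi|^2,(-\nabla^2+\eta^2)^{-1}|\psi|^2\big\rangle,\\
\mathcal E(\eta)=\inf_{\|\psi\|_2=1}
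\Big(\tfrac12\|\nabla\psi\|_2^2-\tfrac14D_\eta[\psi]\Big),\qquad
\eta_c=\sup_\psi\frac{D_1[\psi]}{2\|\nabla\psi\|_2^2\|\psi\|_2^2}.
\end{gather*}
Young's inequality gives $D_\eta[\psi]\le C\|\psi\|_3^4/\eta$, so $\eta_c$ is
finite. The choice $\psi=e^{-r}$ gives $\eta_c\ge29/(1296\pi)$. By scaling,
$\mathcal E(\eta)<0$ for $\eta<\eta_c$ and $\mathcal E(\eta)=0$ otherwise. The
function $\mathcal E$ is continuous, because
$|D_\eta-D_{\eta'}|\le|\eta-\eta'|/4\pi$ for normalized $\psi$.

\begin{theorem}\label{T3}
There is $R>0$, independent of $f$, with the following properties for all
sufficiently small $f$.
\begin{enumerate}
\item[(a)] If $\eta<\eta_c$, then $E^{(1)}$ attains its minimum over $\|u\|\le R$
at an interior point. This soliton has mass
\[
m_f\big[1+f^4\mathcal E(\eta)+o(f^4)\big]<m_f ,
\]
while $E^{(1)}\ge(1+R^2/4)\,m_f$ on the boundary $\|u\|=R$.
\item[(b)] If $\eta>\eta_c$, then $E^{(1)}\ge m_f$ throughout $\|u\|\le R$.
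\end{enumerate}
\end{theorem}

\begin{proof}
Constants $C$ may depend on $\eta$, $\kappa$ and $\Lambda$, but not on $f$.
Sobolev's and Bernstein's inequalities, together with
$\|\delta\|_3^2\le\|\delta\|_2\|\delta\|_6$, give
\begin{equation}\label{norms}
\|\delta\|_6+\|A\|_2+\|A\|_3+\|U\|_\infty\le Cf\|u\|,\qquad\|U\|_3\le C\|u\| .
\end{equation}
For small $f$ we have $\|U\|_\infty<\frac12$ in the ball. No level crosses zero,
and $E^{(1)}=E_{\rm eff}+\epsilon_1$.

\emph{Step 1: the sea.} Expand $E_{\rm vac}$ in one-loop diagrams with $k$
insertions of $U$. There is no linear term. At $k=2$ the mixed term vanishes by
isospin. The Higgs kernel is $O((p^2+\mu^2)^2)$ by the on-shell conditions, and
the gauge kernel is bounded for $|p|\le\Lambda$. This order is therefore at most
$Cf^2\|u\|^2$ in modulus.

For $k=3,4$, the renormalized kernels are smooth in the real external momenta,
because the fermion is massive. After multiplication by a smooth cutoff equal to
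one for $|p|\le\Lambda$, they are integrable in position space. H\"older's
inequality bounds these orders by $C\int|U|^k$.

For $k\ge5$ the diagram is
\[
\frac{(-1)^k}k\int\frac{d\omega}{2\pi}\Tr\big[(H_0+i\omega)^{-1}U\big]^k .
\]
The Kato--Seiler--Simon inequality,
$\Tr|a(p)b(x)|^5\le C\|a\|_5^5\|b\|_5^5$~\cite{Simon}, bounds the trace by
$C(1+\omega^2)^{-1}\|U\|_5^5\|U\|_\infty^{k-5}$. So the series converges, and the
orders $k\ge3$ together are at most $C\|U\|_3^3$ in modulus.

By (\ref{norms}), the cubic and quartic terms of $E_{\rm cl}$ are at most
$Cf\|u\|^3$. Altogether, for $\|u\|\le1$,
\begin{equation}\label{rem}
E_{\rm eff}=\|u\|^2+\mathcal R(u),\qquad|\mathcal R(u)|\le C(f^2+\|u\|)\|u\|^2 .
\end{equation}
The bounds on $\mathcal R$ hold for complex $u$ as well, and $\mathcal R$ is
holomorphic. Cauchy's estimate bounds its second derivative on $\|u\|\le R$ by
$C(f^2+R)$. Fix $R$ small. Then, for small $f$, $E_{\rm eff}$ is convex on the
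ball and $E_{\rm eff}\ge\frac12\|u\|^2$.

\emph{Step 2: the level.} Suppose $\epsilon_1<1$. Split the eigenfunction into
parts $\chi_\pm$ of positive and negative free energy. Projecting the eigenvalue
equation on each part gives
\[
\epsilon_1\|\chi_+\|^2-\langle\chi_+,H\chi_+\rangle
=\epsilon_1\|\chi_-\|^2-\langle\chi_-,H\chi_-\rangle\ge0 .
\]
The middle expression is positive unless $\chi_-=0$, so $\chi_+\ne0$. With
$\chi=\chi_+/\|\chi_+\|$ and $T=\langle\chi,(\sqrt{p^2+1}-1)\chi\rangle$,
\begin{equation}\label{low}
\epsilon_1\ge1+T-\int d^3x\,(|\delta|+C|A|)\,|\chi|^2 .
\end{equation}
In particular $T\le Cf\|u\|\le1$. The embedding $H^{1/2}\subset L^3$ gives
$\|\chi\|_3^2\le C\langle\chi,|p|\chi\rangle\le CT^{1/2}$, and interpolation
gives $\|\chi\|_{12/5}^2\le CT^{1/4}$. By (\ref{norms}), the integral in
(\ref{low}) is at most $Cf\|u\|T^{1/4}$. Both $T$ and $1-\epsilon_1$ are thus at
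most $C(f\|u\|)^{4/3}$, and
\begin{equation}\label{barrier}
E^{(1)}\ge1+\tfrac12\|u\|^2-C(f\|u\|)^{4/3}.
\end{equation}
This also holds when $\epsilon_1=1$, and it proves the bound on the boundary.

\emph{Step 3: the threshold.} Suppose $E^{(1)}<1$. Then (\ref{barrier}) gives
$\|u\|\le Cf^2$, and hence $T\le Cf^4$. Let $\nu(\chi)=D_\mu[\chi]^{1/4}$. This
is a norm, since $\nu(\chi)^2$ is the supremum of $\int|\sigma||\chi|^2$ over
$\sigma$ with $\int(|\nabla\sigma|^2+\mu^2\sigma^2)\le1$. We have
\[
\int|\delta||\chi|^2\le f\|u\|\nu(\chi)^2,\qquad
\int|A||\chi|^2\le Cf\|u\|T^{1/2}\le Cf(\|u\|^2+T).
\]
Insert these in (\ref{low}), use (\ref{rem}), and minimize over $\|u\|$:
\[
E^{(1)}-1\ge(1-Cf)\,T-\tfrac14(1+Cf)f^2\nu(\chi)^4 .
\]

Split $\chi=\chi_<+\chi_>$ at momentum $|p|=f$. Above this momentum,
$\sqrt{p^2+1}-1\ge f|p|/3$. Hence $\|\chi_>\|_3^2\le CT/f$, and
\[
f^2\nu(\chi_>)^4\le CT^2/f^2\le Cf^2T .
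\]
For the other part, $T\ge\|\nabla\chi_<\|_2^2/(2+f^2)$. The triangle inequality
for $\nu$ implies
$\nu(\chi)^4\le(1+f^{1/2})\nu(\chi_<)^4+Cf^{-3/2}\nu(\chi_>)^4$. With
$\psi=|\chi_<|$ and $\lambda_\pm=1\pm Cf^{1/2}$, we obtain
\begin{equation}\label{sharp}
E^{(1)}-1\ge\frac{\lambda_-}2\|\nabla\psi\|_2^2-\frac{\lambda_+}4f^2D_\mu[\psi]
\ge f^4\,\frac{\lambda_+^2}{\lambda_-}\,
\mathcal E\Big(\frac{\lambda_-}{\lambda_+}\eta\Big).
\end{equation}
The last step uses $\|\psi\|_2\le1$ and a rescaling of lengths. For
$\eta>\eta_c$ and small $f$ the right side vanishes, contradicting $E^{(1)}<1$.
This proves (b).

\emph{Step 4: the minimum.} Let $\eta<\eta_c$. Take $A=0$ and
$\delta=f^4\sigma(f^2x)$, where $\sigma$ is a Schwartz function with compactly
supported Fourier transform. Use $f^3\psi(f^2x)$ in (\ref{level}). Together with
(\ref{rem}), this gives
\[
E^{(1)}\le1+f^4\int\Big(\tfrac12|\nabla\psi|^2-\sigma\psi^2+|\nabla\sigma|^2
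+\eta^2\sigma^2\Big)+o(f^4).
\]
The infimum of the integral over $\sigma$ and normalized $\psi$ is
$\mathcal E(\eta)<0$. With (\ref{sharp}), the infimum of $E^{(1)}$ over the ball
is therefore $1+f^4\mathcal E(\eta)+o(f^4)$.

Along a minimizing sequence, $\epsilon_1$ is at least $\frac12$ and stays away
from $1$. By Lemma~\ref{L1}, a translated subsequence has a weak limit whose
$\epsilon_1$ is no larger than the limiting value. Being convex and continuous,
$E_{\rm eff}$ is weakly lower semicontinuous. The limit is thus a minimizer, and
by (\ref{barrier}) it lies in the interior.
\end{proof}

Any decay within this space of fields, including an anomalous one, must leave the
ball. It therefore meets a barrier that is a fixed fraction of $m_f$.

\subsection{Many Fermions}

Ref.~\cite{WQG} uses $N_C=3$ copies of the doublet, which multiplies
$E_{\rm vac}$ and the degeneracy of each level by $N_C$. The bulk criterion below
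is of the kind introduced by Lee and Wick~\cite{LW}. Proposition~\ref{P1}
controls the surface as well, and so applies it to an object of finite size.

\begin{theorem}\label{T4}
If $m_f^4>12\pi^2m_H^2v^2/(5N_C)$, there are $N$ and a configuration of finite
energy with $E^{(N)}<Nm_f$.
\end{theorem}

\begin{proof}
Let $s=s_0>0$ in a cube of side $L$. Let it rise smoothly to $1$, with
$q\le s_0^2$, across a layer whose thickness is independent of $L$. Since
$\mathcal F\le\frac12$, Eq.~(\ref{up1}) gives
\[
E_{\rm cl}+N_CE_{\rm vac}\le L^3\Big(\frac{\mu^2}{4f^2}+\frac{N_C}{16\pi^2}\Big)
+O(L^2).
\]
Apply the min-max principle for $H^2$ to the Dirichlet modes of the cube. A mode
of momentum $p$ with $p^2+s_0^2<1$ accounts for $4N_C$ positive levels of energy
at most $\sqrt{p^2+s_0^2}$. Filling all these levels gives
\[
N-E^{(N)}_{\rm occ}\ge4N_CL^3\int_p\Big(1-\sqrt{p^2+s_0^2}\Big)_+-o(L^3).
\]
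As $s_0\to0$, the coefficient of $L^3$ tends to $N_C/6\pi^2$. Small $s_0$ and
large $L$ therefore give binding whenever $5N_C/48\pi^2>\mu^2/4f^2$, which is the
stated condition.
\end{proof}

For the values $v=177$~GeV and $m_H=140$~GeV of Ref.~\cite{WQG}, it suffices that
$m_f\ge264$~GeV, compared with about $300$~GeV found there. For $v=174$~GeV and
$m_H=125$~GeV, it suffices that $m_f\ge248$~GeV. This theorem establishes binding
only. We have not studied the anomalous decay of these large objects.

\section{Conclusions}

The Dirac sea does not prevent quantum solitons in the electroweak theory. The
energy functional of Ref.~\cite{K} falls below the fermion mass at the parameters
used there, on a wide and shallow configuration. With the ghost removed and
$W=0$, it has a minimizer of odd fermion number. At weak coupling it has a local
minimum in the full space of gauge and Higgs fields below a cutoff, and the
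threshold for binding near the vacuum is $m_H\sim\eta_cf^2m_f$.

These are theorems about the one-fermion-loop functional. As in
Ref.~\cite{FGJKW}, the neglect of boson loops is controlled only for many copies
of the doublet. Theorems~\ref{T1} and~\ref{T3} carry over to $N_C$ copies, with
one fermion of each copy in the lowest level, on replacing $f^2$ and $g^2$ by
$N_Cf^2$ and $N_Cg^2$ at fixed $\mu$.

At strong coupling we have not proved stability against gauge perturbations, nor
bounded the energy of the quantum-corrected sphaleron. The minimizer of
Theorem~\ref{T2} may also touch the chiral circle. Finally, the binding we
establish at $f=10$ is about half a percent. Whether a soliton can remain light
as the fermion is decoupled is still open.

\end{document}
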